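\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\dd{{\rm d}}
\newcommand\sfE{{\mathsf E}}
\newcommand\sfI{{\mathsf I}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}

\title{A short proof of the variational principle for maximally mixed equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolce and Drivas minimized a strictly convex Casimir, at fixed energy, over the weak-$*$ closure of the area preserving rearrangements of a bounded vorticity. They showed that every minimizer is maximally mixed in the sense of Shnirelman, is a steady Euler flow with a monotone vorticity profile, and solves an unconstrained problem. We give a short, self-contained proof of their theorem. The mixtures of a minimizer that lower its Casimir form a convex set which avoids the energy level, so they all lie on one side of it. This gives the monotone profile, and a Legendre transform then gives the unconstrained functional. No characterization of the orbit closure and no multiplier theorem is needed. We also show that, for some data, the unconstrained problem is necessarily degenerate.
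\end{abstract}

\maketitle

\section{Introduction}

A perfect fluid filling a smooth, bounded, simply connected domain $M\subset\RR^2$ is described by its vorticity $\omega$, which solves the Euler equation
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \Delta\psi=\omega,\qquad \psi|_{\partial M}=0,
\end{equation}
with $\nabla^\perp=(-\partial_2,\partial_1)$. By Yudovich's theorem \cite{Y}, this defines a global flow on the closed unit ball $X$ of $L^\infty(M)$. The flow conserves the energy and the Casimirs,
\[
\sfE(\omega):=\frac12\int_M|u|^2\,\dd x=-\frac12\int_M\psi\,\omega\,\dd x,\qquad \sfI_f(\omega):=\int_Mf(\omega)\,\dd x,\quad f\in C([-1,1]).
\]
Let $\mathscr D_\mu(M)$ be the identity component of the group of area preserving diffeomorphisms. For a datum $\omega_0\in X$ we write
\[
\cO_{\omega_0}:=\{\omega_0\circ\varphi\ :\ \varphi\in\mathscr D_\mu(M)\},\qquad \cC:=\overline{\cO_{\omega_0}}^*,\qquad \sfE_0:=\sfE(\omega_0),
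\]
where the closure is taken in the weak-$*$ topology. Vorticity is transported and energy survives weak-$*$ limits, so one looks for the long time states of the fluid in $\cC\cap\{\sfE=\sfE_0\}$.

There are two ways to say that such a state cannot be mixed further. The one due to Shnirelman \cite{S} uses \emph{bistochastic operators}. These are the nonnegative measures $K(\dd x,\dd y)=\mu_x(\dd y)\,\dd x$ on $M\times M$ whose two marginals are Lebesgue measure. They act by $K\omega(x)=\int_M\omega\,\dd\mu_x$.

\begin{definition}
A state $\omega_*\in\cC\cap\{\sfE=\sfE_0\}$ is \emph{$f$-minimal} if no state in this set has a smaller value of $\sfI_f$. It is \emph{minimal in the sense of Shnirelman} if, whenever $\omega=K\omega_*$ belongs to this set and $K$ is bistochastic, there is a bistochastic $\widetilde K$ with $\omega_*=\widetilde K\omega$.
\end{definition}

Our purpose is to give a short proof of the following result. Up to and including (ii), it is Theorem 1 of Dolce and Drivas \cite{DD}. The last assertion is an addition which makes (ii) more precise.

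\begin{theorem}\label{main}
Let $f\in C([-1,1])$ be strictly convex and let $\omega_0\in X$. The minimum
\begin{equation}\label{vp}
\min\big\{\sfI_f(\omega)\ :\ \omega\in\cC,\ \ \sfE(\omega)=\sfE_0\big\}
\end{equation}
is attained. Every minimizer $\omega_*$, with streamfunction $\psi_*$, is $f$-minimal and minimal in the sense of Shnirelman. In addition:
\begin{itemize}
\item[(i)] $\omega_*$ is a steady solution of \eqref{euler}, and $\omega_*=F(\psi_*)$ a.e.\ for a bounded monotone $F:\RR\to\RR$;
\item[(ii)] for some continuous convex $\Phi$ and some $\alpha,\beta,\gamma\in\RR$ with $\alpha^2+\beta^2\neq0$, the state $\omega_*$ minimizes over all of $X$ the functional
\[
J_\Phi(\omega)=\sfI_{\Phi+\alpha f}(\omega)+\beta\big(\sfE(\omega)-\sfE_0\big)+\gamma\int_M(\omega-\omega_0)\,\dd x.
\]
\end{itemize}
Moreover, there are a sign $\kappa\in\{1,-1\}$, with $\kappa F$ nondecreasing, and a convex Lipschitz $\Phi$ such that, for $(\alpha,\beta,\gamma)=(0,\kappa,0)$,
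\begin{equation}\label{gap}
J_\Phi(\omega)-J_\Phi(\omega_*)\geq\kappa\,\sfE(\omega-\omega_*)\qquad\text{for all }\omega\in X.
\end{equation}
\end{theorem}

\begin{remark}[The content of (ii)]\label{rem:ii}
As stated here and in \cite{DD}, point (ii) allows $\alpha<0$. It is then satisfied by $(\Phi,\alpha,\beta,\gamma)=(f,-1,0,0)$, for which $J_\Phi\equiv0$. The meaningful statement is \eqref{gap}. If $\kappa=1$, it gives (ii) with $\alpha=0$ and with $\omega_*$ as the unique minimizer. If $\kappa=-1$, it says that $\omega_*$ minimizes $J_\Phi$ once $\sfE$ is replaced by its linearization at $\omega_*$, and we obtain (ii) itself only through the degenerate choice above. This cannot be avoided: Appendix \ref{app} gives, in every $M$, a minimizer for which (ii) forces $\beta=0$ and $\alpha<0$. Thus (ii) is false in general if one also asks for $\alpha\geq0$. The argument in \cite[\S5.4]{DD} likewise yields a first order condition, and such a condition need not imply minimality when $J_\Phi$ is not convex.
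\end{remark}

The only earlier proof of the whole theorem that we know is the one in \cite{DD}. It first characterizes $\cC$, following Ryff \cite{R} and Brenier and Gangbo \cite{BG}, by means of Birkhoff's theorem, rearrangement inequalities and a separation argument. It then obtains Shnirelman minimality from equimeasurability and approximation by permutations, point (i) from a variational argument of Shnirelman and a factorization through generalized inverses, and point (ii) from a multiplier theorem of Rakotoson and Serre \cite{RS} for infinitely many constraints. Coti Zelati and Delgadino \cite{CZD} later studied \eqref{vp} for vortex patches by a min-max method.

Our proof replaces these steps with three observations. First, a mixing that does not lower $\sfI_f$ is undone by its transpose. Second, the mixtures of $\omega_*$ that do lower $\sfI_f$ form a convex set on which $\sfE-\sfE_0$ cannot vanish, and so has a single sign $\kappa$. Third, $\Phi$ can be written down from $F$. About $\cC$ we need only Lemma \ref{lem}, which we prove directly. Besides textbook measure theory, weak compactness and elliptic regularity, we use one fact \cite[Lemma 7.7]{GT}:
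\begin{equation}\label{level}
\text{if } v\in W^{1,1}_{\rm loc}(M)\text{ and } t\in\RR,\text{ then }\nabla v=0\text{ a.e.\ on }\{v=t\}.
\end{equation}

Several ideas are borrowed. Partially exchanging two squares, and the resulting alternative between two signs, are due to Shnirelman \cite{S}; our second observation is a convex reformulation of his argument. Exchanging squares by half-turns comes from \cite{BG}. Monotone profiles for extremizers over rearrangements go back to Burton \cite{B}, and \eqref{level} is used on the level sets of $\psi_*$ as in \cite{DD}. Building a Casimir from the inverse of $F$ is the classical energy--Casimir construction \cite{AK,Bo}.

The second theorem of \cite{DD} concerns the periodic channel, where the momentum $\mathsf M=\int_Mu_1\,\dd x$ is also conserved. It is independent of Theorem \ref{main}, and we record a brief proof in \S\ref{sec:shear}.

\begin{theorem}\label{shear}
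Let $M=\TT\times[0,1]$, $\omega_b\in L^\infty(M)$ and $\delta>0$. There is $\xi\in C^\infty(M)$ with $\|\xi-\omega_b\|_{L^1}<\delta$ such that no shear flow with vorticity in $\overline{\cO_\xi}^*$ has both the energy and the momentum of $\xi$.
\end{theorem}

\section{Mixing inside the closure of the orbit}

A \emph{square of level $n$} is a set $2^{-n}(j+[0,1)^2)$, $j\in\ZZ^2$, whose closure lies in $M$. A \emph{shuffle of level $n$} is a map of $M$ that permutes these squares by translations and fixes all other points. It is also a shuffle of every higher level. We ignore null sets.

\begin{lemma}\label{lem}
For $\omega\in\cC$, the set $\cS_\omega:=\overline{\{\omega\circ\sigma:\sigma\text{ is a shuffle}\}}^*$ is a convex subset of $\cC$.
\end{lemma}

\begin{proof}
Call an area preserving bijection $T$ of $M$ \emph{admissible} if $\omega\circ T\in\cC$ for all $\omega\in\cC$. Admissible maps can be composed. Every $\varphi\in\mathscr D_\mu(M)$ is admissible, because composition with $\varphi$ is weak-$*$ continuous and preserves $\cO_{\omega_0}$.

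\smallskip
\noindent$\diamond$ \textsc{Step 1: (half-turns are admissible)}
Let $T$ rotate a rectangle $R\Subset M$ by $\pi$ about its center and fix $M\setminus R$. Choose coordinates in which $R=(-a,a)\times(-b,b)$, and put $H=(a^2-x_1^2)(b^2-x_2^2)$. The flow of $\nabla^\perp H$ runs around each closed curve $R\cap\{H=h\}$, $0<h<a^2b^2$, with a smooth period $P(h)$. It commutes with $x\mapsto-x$, so it carries $x$ to $-x$ in half a period. For $\chi\in C_c^\infty((0,a^2b^2))$, the field $\frac12\chi(H)P(H)\nabla^\perp H$ on $R$, extended by zero, is smooth and divergence free. Its time-one map $\varphi\in\mathscr D_\mu(M)$ agrees with $T$ outside $R\cap\{\chi(H)\neq1\}$, a set whose area can be made arbitrarily small. Hence $\omega\circ T$ is an $L^1$ limit of elements $\omega\circ\varphi$ of $\cC$, and so belongs to $\cC$.

\smallskip
\noindent$\diamond$ \textsc{Step 2: (shuffles are admissible)}
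Two squares with a common edge are exchanged by a half-turn of their union followed by a half-turn of each. Since $M$ is open and connected, for large $k$ the squares of level $k$ moved by a given shuffle belong to a finite family that is connected through common edges. Transpositions along the edges of a connected graph generate all permutations of its vertices. Thus every shuffle is admissible, and $\cS_\omega\subset\cC$.

\smallskip
\noindent$\diamond$ \textsc{Step 3: (convexity)}
Let $\sigma,\sigma'$ be shuffles of level $n$. For $k>n$, let $\sigma_k(x)$ equal $\sigma(x)$ if $\lfloor2^kx_1\rfloor$ is even and $\sigma'(x)$ if it is odd. Translations by $2^{-n}\ZZ^2$ preserve this parity, so $\sigma_k$ is a shuffle of level $k$. The indicator of the even strips tends weakly-$*$ to $\frac12$, so $\omega\circ\sigma_k$ tends weakly-$*$ to $\frac12(\omega\circ\sigma+\omega\circ\sigma')$. The closed set $\cS_\omega$ is therefore midpoint convex, hence convex.
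\end{proof}

\section{Structure of the minimizers}

We now prove Theorem \ref{main}.

\subsection{Existence}
The energy is weak-$*$ continuous on $X$ because $\Delta^{-1}$ is compact on $L^2$. Hence $\cC\cap\{\sfE=\sfE_0\}$ is weak-$*$ compact, and it contains $\omega_0$. On $X$ the functional $\sfI_f$ is convex and $L^2$ continuous, so it is weak-$*$ lower semicontinuous and \eqref{vp} is attained. Fix any minimizer $\omega_*$. It is $f$-minimal by definition. We have $\psi_*\in W^{2,p}(M)\cap C^1(\overline M)$ for all $p<\infty$, and
\begin{equation}\label{expand}
\sfE(\omega_*+h)-\sfE_0=-\int_M\psi_*h\,\dd x+\sfE(h)\qquad\text{for all }h\in L^\infty(M).
\end{equation}

\subsection{Minimality in Shnirelman's sense}
Let $\omega=K\omega_*$ belong to $\cC\cap\{\sfE=\sfE_0\}$. By the choice of $\omega_*$ and Jensen's inequality,
\[
\sfI_f(\omega_*)\leq\sfI_f(\omega)=\int_Mf\Big(\int_M\omega_*\,\dd\mu_x\Big)\dd x\leq\int_M\int_Mf(\omega_*)\,\dd\mu_x\,\dd x=\sfI_f(\omega_*).
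\]
Equality holds throughout and $f$ is strictly convex, so $\omega_*(y)=\omega(x)$ for $K$-a.e.\ $(x,y)$. Consequently $\omega_*=\widetilde K\omega$, where $\widetilde K$ is the image of $K$ under $(x,y)\mapsto(y,x)$.

\subsection{Minimizers are steady}\label{sec:steady}
The set
\[
\cD:=\{\omega\in\cS_{\omega_*}\ :\ \sfI_f(\omega)<\sfI_f(\omega_*)\}
\]
is a convex subset of $\cC$ by Lemma \ref{lem}. It does not meet $\{\sfE=\sfE_0\}$, since $\omega_*$ is a minimizer. By the intermediate value theorem on segments, there is $\kappa\in\{1,-1\}$ such that
\begin{equation}\label{side}
\kappa\,(\sfE-\sfE_0)>0\quad\text{on }\cD.
\end{equation}
(If $\cD$ is empty, take $\kappa=1$.) Put $g:=\kappa\psi_*$.

Let $\sigma$ be a shuffle and $h:=\omega_*\circ\sigma-\omega_*$. The states $\omega_*$ and $\omega_*+h$ have the same Casimir. So if $h\neq0$, strict convexity gives $\omega_*+th\in\cD$ for $0<t<1$. Inserting this in \eqref{side}, using \eqref{expand} and letting $t\to0$, we find $\int_Mgh\,\dd x\leq0$. This inequality is trivial if $h=0$.

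Let $N\subset M$ be the set of Lebesgue points of $\omega_*$. Given $x\neq y$ in $N$, let $\sigma$ exchange the squares of level $n$ that contain them. Dividing the last inequality by $4^{-n}$ and letting $n\to\infty$ yields
\begin{equation}\label{comon}
\big(\omega_*(x)-\omega_*(y)\big)\big(g(x)-g(y)\big)\geq0\qquad\text{for all }x,y\in N.
\end{equation}

Define the nondecreasing function $F_0:\RR\to[-1,1]$ by
\[
F_0(t):=\sup\{\omega_*(x)\ :\ x\in N,\ g(x)\leq t\},\qquad\sup\emptyset:=-1.
\]
By \eqref{comon},
\begin{equation}\label{sandwich}
F_0(t-)\leq\omega_*\leq F_0(t)\qquad\text{on }N\cap\{g=t\}.
\end{equation}
Thus $\omega_*=F_0(g)$ on $N$, except where $g$ equals one of the countably many jump points $t$ of $F_0$. Applying \eqref{level} to $\psi_*$ and then to its first derivatives shows that $\omega_*=\Delta\psi_*=0$ a.e.\ on $\{g=t\}$. If this set has positive area, \eqref{sandwich} gives $F_0(t-)\leq0\leq F_0(t)$, and we redefine $F_0(t):=0$. The modified $F_0$ is still nondecreasing, and $\omega_*=F_0(g)$ a.e. We take $F(t):=F_0(\kappa t)$.

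Finally, set $G(t):=\int_0^tF_0$. This Lipschitz function has derivative $F_0$ off a countable set, so the chain rule and \eqref{level} give $\nabla G(g)=\omega_*\nabla g$. With $u_*=\nabla^\perp\psi_*$, the field $\omega_*u_*=\kappa\nabla^\perp G(g)$ is divergence free. Hence $\omega_*$ is steady, and (i) is proved.

\subsection{The unconstrained functional}
The function
\[
\Phi(s):=\max_{|t|\leq\|g\|_{L^\infty}}\big(st-G(t)\big)
\]
is convex and Lipschitz. Since $F_0(t)$ is a subgradient of the convex function $G$ at $t$, the maximum for $s=\omega_*(x)=F_0(g(x))$ is attained at $t=g(x)$. Testing with the same $t$ for any other $s$, we get
\[
\Phi(s)\geq\Phi(\omega_*(x))+g(x)\big(s-\omega_*(x)\big)\qquad\text{for a.e. }x\text{ and all }s\in\RR.
\]
Given $\omega\in X$, take $s=\omega(x)$, integrate, and use \eqref{expand}:
\[
\sfI_\Phi(\omega)-\sfI_\Phi(\omega_*)\geq\kappa\int_M\psi_*(\omega-\omega_*)\,\dd x=-\kappa\big(\sfE(\omega)-\sfE_0\big)+\kappa\,\sfE(\omega-\omega_*).
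\]
This is \eqref{gap}. For $\kappa=1$ it implies (ii). For $\kappa=-1$, point (ii) holds with $(\Phi,\alpha,\beta,\gamma)=(f,-1,0,0)$, as explained in Remark \ref{rem:ii}. The proof of Theorem \ref{main} is complete. \qed

\begin{remark}[The datum determines the sign]
Let $\bar\omega$ be the constant equal to the mean of $\omega_0$, which is also the mean of $\omega_*$. The average of $\omega_*\circ\sigma$ over all shuffles of level $n$ has the same mean on every square of that level, so it tends weakly-$*$ to $\bar\omega$. Hence $\bar\omega\in\cD$, unless $\omega_*=\bar\omega$, in which case $\cD$ is empty. By \eqref{side}, $\kappa=1$ exactly when $\sfE_0\leq\sfE(\bar\omega)$.
\end{remark}

\section{Ruling out shear flows}\label{sec:shear}

We prove Theorem \ref{shear} by the energy gap of \cite{DD}, using duality in place of the Fourier computation made there. With $\TT=\RR/2\pi\ZZ$, the velocity with vorticity $\omega$ and momentum $\mathsf M$ is $\nabla^\perp\psi+\frac{\mathsf M}{2\pi}e_1$, where $\psi=\Delta^{-1}\omega$ vanishes on both walls. Its energy is $\frac12\|\nabla\psi\|_{L^2}^2+\frac{\mathsf M^2}{4\pi}$. So energy and momentum together fix $\|\nabla\psi\|_{L^2}$.

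Let $\|\xi-\omega_b\|_{L^1}<\delta$, and let $\omega=\omega(x_2)$ lie in $\overline{\cO_\xi}^*$. Then $\|\omega\|_{L^1}\leq\|\xi\|_{L^1}\leq L:=\|\omega_b\|_{L^1}+\delta$. As $\psi'$ vanishes somewhere, $|\psi'|\leq L/2\pi$, and so $\|\nabla\psi\|_{L^2}^2\leq L^2/2\pi$.

On the other hand, $\|\nabla\Delta^{-1}\xi\|_{L^2}$ is unbounded over the smooth $\xi$ in this $L^1$ ball. Otherwise, taking differences and scaling would give $\|\nabla\Delta^{-1}\eta\|_{L^2}\leq C\|\eta\|_{L^1}$ for all smooth $\eta$. By duality $H^1_0(M)\subset L^\infty(M)$, which is false in two dimensions. Any smooth $\xi$ in the ball with $\|\nabla\Delta^{-1}\xi\|_{L^2}^2>L^2/2\pi$ has the required property. \qed

\appendix

\section{A minimizer with only degenerate multipliers}\label{app}

This example justifies Remark \ref{rem:ii} and is not used in the proofs above. It is an instance of the inequivalence of statistical ensembles studied by Ellis, Haven and Turkington \cite{EHT} and, for minimum enstrophy states, by Venaille and Bouchet \cite{VB}.

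\begin{proposition}
Let $f(s)=s^2$. In every $M$ as in Theorem \ref{main} there is a smooth $\omega_0\in X$ such that $\omega_*=\omega_0$ solves \eqref{vp}, and every $(\Phi,\alpha,\beta,\gamma)$ satisfying (ii) has $\beta=0$ and $\alpha<0$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the largest constant such that $2\lambda\sfE(\omega)\leq\|\omega\|_{L^2}^2$ for all $\omega$ of mean zero. By compactness, equality holds for some $\omega_0\neq0$ of mean zero, and its streamfunction satisfies $\omega_0+\lambda\psi_0=c$ for a constant $c$. Thus $\omega_0$ is smooth on $\overline M$, and we rescale it to lie in $X$. Its range is an interval $[a,b]$ with $a<0<b$. All elements of $\cC$ have mean zero, so $\omega_0$ solves \eqref{vp}. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$, with eigenfunction $e>0$. The inequality $2\lambda_1\sfE(\omega)\leq\|\omega\|_{L^2}^2$ is strict unless $\omega\in\RR e$, so $\lambda>\lambda_1$.

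Suppose that $\omega_0$ minimizes $J_\Phi$ on $X$, and put $W(s):=\Phi(s)+\alpha s^2+\gamma s$. Replace $\omega_0$ by a constant $s\in[a,b]$ on a small disc $B$ centered at $x\in M$. The increment $h$ satisfies $\sfE(h)\leq C\|h\|_{L^1}\|h\|_{L^2}=o(|B|)$. Using \eqref{expand} and shrinking $B$, we get $W(s)-W(r)\geq\beta\psi_0(x)(s-r)$, where $r=\omega_0(x)$. By continuity, and after exchanging $r$ and $s$,
\[
\frac\beta\lambda(c-r)(s-r)\leq W(s)-W(r)\leq\frac\beta\lambda(c-s)(s-r)\qquad\text{for all }r,s\in[a,b].
\]
Hence $\beta\leq0$, and $W'(r)=\frac\beta\lambda(c-r)$ on $[a,b]$. For $\omega$ with values in $[a,b]$, it follows that
\[
J_\Phi(\omega)-J_\Phi(\omega_0)=\frac{|\beta|}{2\lambda}\Big(\|\omega\|_{L^2}^2-2\lambda\sfE(\omega)-2c\int_M\omega\,\dd x\Big).
\]
Take $\omega=\varepsilon e$, with $\varepsilon\neq0$ small and $c\varepsilon\geq0$. The bracket is negative because $\lambda>\lambda_1$, so $\beta=0$. Then $W$ is constant on $[a,b]$, and the convexity of $\Phi$ forces $\alpha\leq0$. Since $\alpha^2+\beta^2\neq0$, we conclude that $\alpha<0$.
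\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V. I. Arnold and B. A. Khesin, \emph{Topological Methods in Hydrodynamics}, 2nd ed., Springer, 2021.

\bibitem{Bo} F. Bouchet, \emph{Simpler variational problems for statistical equilibria of the 2D Euler equation and other systems with long range interactions}, Phys. D 237 (2008), 1976--1981.

\bibitem{BG} Y. Brenier and W. Gangbo, \emph{$L^p$ approximation of maps by diffeomorphisms}, Calc. Var. Partial Differential Equations 16 (2003), 147--164.

\bibitem{B} G. R. Burton, \emph{Rearrangements of functions, maximization of convex functionals, and vortex rings}, Math. Ann. 276 (1987), 225--253.

\bibitem{CZD} M. Coti Zelati and M. G. Delgadino, \emph{Entropy maximization in the two-dimensional Euler equations}, Anal. PDE 19 (2026), 505--538.

\bibitem{DD} M. Dolce and T. D. Drivas, \emph{On maximally mixed equilibria of two-dimensional perfect fluids}, Arch. Ration. Mech. Anal. 246 (2022), 735--770. We refer to the revised version of arXiv:2204.03587.

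\bibitem{EHT} R. S. Ellis, K. Haven and B. Turkington, \emph{Nonequivalent statistical equilibrium ensembles and refined stability theorems for most probable flows}, Nonlinearity 15 (2002), 239--255.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{RS} J.-M. Rakotoson and D. Serre, \emph{Sur un probl\`eme d'optimisation li\'e aux \'equations de Navier--Stokes}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 20 (1993), 633--649.

\bibitem{R} J. V. Ryff, \emph{Orbits of $L^1$-functions under doubly stochastic transformations}, Trans. Amer. Math. Soc. 117 (1965), 92--100.

\bibitem{S} A. I. Shnirelman, \emph{Lattice theory and flows of ideal incompressible fluid}, Russian J. Math. Phys. 1 (1993), 105--114.

\bibitem{VB} A. Venaille and F. Bouchet, \emph{Solvable phase diagrams and ensemble inequivalence for two-dimensional and geophysical turbulent flows}, J. Stat. Phys. 143 (2011), 346--380.

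\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. 3 (1963), 1407--1456.

\end{thebibliography}

\end{document}
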